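\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\Wm}{W_{\min}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ei}{Ei}

\begin{document}

\title{Minimal work at an uncertain temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual way to extract the maximal work from a nonequilibrium distribution requires the temperature of the bath. When that temperature is random and one protocol must serve for all its values, the best known choice is the quench--equilibrate--semistatic protocol of Korbel and Wolpert, who asked whether it is optimal. Here we show that in general it is not, and we solve the optimization over all protocols for a finite system with an adjustable activation barrier. We first prove that, given unlimited time, a single protocol that measures nothing does as well as an experimenter who is told the temperature. We then determine how fast this limit can be approached in a time $\tau$. If the temperature has a density, the least excess work is asymptotic to $(\pi^2/4)\,\overline{TJ}/\ln^2\tau$, in place of the familiar $1/\tau$. Here $J$ is an explicit variance, equal to the variance of $\ln p$ when the initial distribution $p$ does not depend on the temperature. Next, we find the exact crossover between this law and the three-step protocol when the relative uncertainty is of order $1/\ln\tau$. Finally, for finitely many temperatures we show that the least excess work is of order $\tau^{-\gamma}$, with $\gamma=|T-T'|/(T+T')$ for a pair of neighboring temperatures.
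\end{abstract}

\maketitle

\section{Introduction}

The second law bounds the work needed to take a system from one distribution to another by the change in its nonequilibrium free energy~\cite{seifert,parrondo}. At a known temperature the bound can be approached in two steps~\cite{hasegawa}. One quenches to the energy function for which the initial distribution $p$ is in equilibrium, and then changes that function slowly. If the process must end after a time $\tau$, the excess work typically falls as $1/\tau$~\cite{salamon,sivak,vanvu}.

However, the energy function in the first step is $-T\ln p$, and no experimenter knows $T$ exactly. Korbel and Wolpert~\cite{kw} therefore treated the temperature and the initial distribution as properties of a random \emph{apparatus}, and required the same protocol to be used for every apparatus. They optimized over protocols that quench, let the system equilibrate, and then evolve it semistatically. We call the best of these the QES protocol. It dissipates work no matter how slowly it is run. They left open whether some other protocol dissipates less.

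In this paper we answer that question and then solve its finite-time version. The main observation is that the temperature affects the speed of relaxation as well as the equilibrium. Behind a high barrier, a cold system is frozen while a hot one relaxes. By lowering the barrier gradually, one protocol can deal with the possible temperatures one after another. We obtain four results:
\begin{enumerate}[label=\Roman*)]
\item With unlimited time, ignorance of the temperature costs no work. QES is optimal only if the initial distributions are already the Gibbs distributions of one energy function.
\item If the temperature has a density, the least excess work decays as $1/\ln^2\tau$. We find the exact coefficient, and it does not depend on the details of the rates.
\item If the relative uncertainty is of order $1/\ln\tau$, the exact coefficient is the second moment of a doubly stochastic kernel built from the hyperbolic secant.
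\item If there are finitely many temperatures, the least excess work decays as a power of $\tau$, and we find the exact exponent.
\end{enumerate}
Each result consists of an explicit protocol and a matching bound on all protocols. The bounds assume neither slow driving nor linear response.

\subsection*{Related research}

The closest work is Ref.~\cite{kw}, whose control problem we adopt. Uncertainty about the initial state at a \emph{known} temperature has been studied through the mismatch cost~\cite{mismatch}, which we use below, and through protocols that serve several inputs at once~\cite{dunlop,watanabe}. Randomness in the protocol itself was treated in Ref.~\cite{large}. The results on minimal dissipation in finite time~\cite{salamon,sivak,vanvu,diana} or in finitely many steps~\cite{ansbacher} take the temperature as known.

Recently, Zhang and Fang~\cite{zhang} proved no-go theorems for work extraction in a resource theory with an uncertain Gibbs state. There, one fixed linear map acts for all candidate Gibbs states and must charge a battery to a prescribed level. Here the map generated by a protocol depends on the true temperature, and we minimize the mean work, so their theorems do not apply.

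Several of our tools come from other fields. Steering a family of systems with one input is the subject of ensemble control~\cite{li}. Our fictive energy is an analog of the fictive temperature of a glass~\cite{tool}, and powers of $1/\ln\tau$ are known to appear in the residual energy of slowly cooled systems with a range of barriers~\cite{huse}. Once linearized, our problem resembles that of the maximum recoverable work of a viscoelastic material~\cite{breuer}, and we bound it with a quadratic storage function in the sense of Willems~\cite{willems}. In our case the relaxation rates are also controlled and the dynamics is nonlinear, so the storage function has to work for every barrier height and for forces of any size.

\subsection*{Roadmap}

We start in Sec.~\ref{sec:ex} with a bit and two temperatures. Section~\ref{sec:pre} fixes the notation and the kinetics. In Sec.~\ref{sec:inf} we find the minimal work for unlimited time and compare it with QES. In Sec.~\ref{sec:fin} we derive the three finite-time laws. We end with a discussion of their scope. The longer proofs are in the appendices.

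\section{Illustrative example}\label{sec:ex}

Consider a bit whose state $1$ is initially occupied with probability $p\ne1/2$. Its bath has one of two inverse temperatures, $\beta_1<\beta_2$. The bit is in equilibrium at $\beta$ if its energy gap is $z^\beta=\beta^{-1}\ln[(1-p)/p]$. Since $z^{\beta_1}\ne z^{\beta_2}$, no quench suits both baths, and the equilibration step of QES dissipates.

Now suppose that transitions must cross a barrier $B$. With gap $u_t$, the occupation obeys
\begin{equation}\label{eq:bit}
\dot p_t=e^{-\beta B}\Big(\frac{1}{1+e^{\beta u_t}}-p_t\Big).
\end{equation}
For $B=0$ this is the quantum dot of Refs.~\cite{diana,kw}. Take $B=2\ln\tau/(\beta_1+\beta_2)$, and let $\gamma=(\beta_2-\beta_1)/(\beta_2+\beta_1)$. A time $\tau$ then amounts to $\tau^{\gamma}$ relaxation times for the hot bit, but only $\tau^{-\gamma}$ for the cold one.

Quench to $z^{\beta_1}$, move the gap to $z^{\beta_2}$ in a time of order $\tau$, and then remove the barrier. The hot bit follows the gap almost reversibly, and the cold bit hardly moves. When the barrier is removed, the bit is close to equilibrium whichever bath is present. Both cases dissipate $O(\tau^{-\gamma})$, which tends to zero. We will see that no protocol has a better exponent.

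\section{Preliminaries}\label{sec:pre}

The state space $X$ has $n\geq2$ elements. We set $k_B=1$ and write $T=1/\beta$. The Gibbs distribution of an energy function $u$ is $g^\beta_u=e^{-\beta u}/Z(u,\beta)$. Shannon entropy is $S$, relative entropy is $D$, and $|\cdot|$ is the Euclidean norm. On vectors whose entries sum to zero we use the inner product $\langle y,y'\rangle_q=\sum_x y(x)y'(x)/q(x)$, with norm $\|\cdot\|_q$. Throughout, $L=\ln\tau$, and $c,C$ are positive constants that depend neither on $\tau$ nor on the protocol being bounded.

\subsection{The control problem}

An apparatus $\alpha$, drawn from $\ud P^\alpha$, specifies an inverse temperature $\beta\in[\beta_-,\beta_+]\subset(0,\infty)$, an initial distribution $p^\alpha$, and a bounded initial energy $u^\alpha_i$. We write $\nu$ for the law of $\beta$, and
\begin{equation}
p^\beta=\mathbb E[\,p^\alpha\,|\,\beta\,]
\end{equation}
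for the mean initial distribution at a given temperature. We assume that the overall mean initial distribution has full support.

A protocol is a bounded, piecewise continuous choice of energy $u_t$ and barrier $B_t\ge0$ for $0\le t\le\tau$, the same for all $\alpha$. It begins with a quench from $u_i^\alpha$ and ends with a quench to a fixed $u_f$. As in Ref.~\cite{kw}, it must bring the distribution to a given target of full support on average:
\begin{equation}\label{eq:target}
\int\ud P^\alpha\,p^\alpha_\tau=p^*.
\end{equation}
We denote by $\Wm(\tau)$ the infimum of the mean work $\overline W$ over such protocols.

\subsection{Kinetics}

At inverse temperature $\beta$ the rate matrix is
\begin{equation}\label{eq:K}
K^\beta_t=k\,M(g),\qquad k=e^{-\beta B_t},\qquad g=g^\beta_{u_t}.
\end{equation}
We assume that the rate matrix $M(g)$ has three properties:
\begin{enumerate}[label=(\roman*)]
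\item It obeys detailed balance, $M_{xx'}g(x')=M_{x'x}g(x)$.
\item Its entries are bounded, and locally Lipschitz in $g$ on the open simplex.
\item For some $c_0>0$ and every $g$, the pairs with $M_{xx'}+M_{x'x}\geq c_0$ form a connected graph on $X$.
\end{enumerate}
These hold for heat-bath rates $M_{xx'}=g(x)$, and for Metropolis or Glauber rates on any connected graph. For a bit, the Metropolis choice covers all Arrhenius rates with unit attempt frequency and nonnegative activation energies.

Reference~\cite{kw} lets the experimenter choose any map from $(u,\beta)$ to a rate matrix that obeys detailed balance. Equation~\eqref{eq:K} is such a map if $B$ is taken to be the depth of the mean energy level below a fixed threshold. A common shift of all levels does no net work and leaves $g$ unchanged. We may thus treat $B$ as a separate control and ignore additive constants in $u$.

Let $A(g)$ be the restriction of $-M(g)$ to vectors that sum to zero. It is self-adjoint and positive definite for $\langle\cdot,\cdot\rangle_g$. In terms of the \emph{lag} $y=g-p$, the master equation reads
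\begin{equation}\label{eq:master}
\dot p=kA(g)y .
\end{equation}
The entropy production (EP) rate is $k\sigma(g,p)$, where, with $f=p/g$,
\begin{equation}\label{eq:sigma}
\sigma(g,p)=\sum_{\{x,x'\}}M_{xx'}g(x')\,[f(x)-f(x')]\,[\ln f(x)-\ln f(x')] .
\end{equation}

\section{Optimal work extraction in unlimited time}\label{sec:inf}

\subsection{The minimal work}

Up to a constant, there is exactly one energy function $v$ with $\int\ud\nu\,g^\beta_v=p^*$ (see Ref.~\cite{kw} and Appendix~\ref{app:est}). Let $p^\beta_t$ be the solution of Eq.~\eqref{eq:master} that starts at $p^\beta$, and let $\Sigma^\beta$ be its EP up to time $\tau$. Heat is linear in the initial distribution and otherwise depends on $\alpha$ only through $\beta$. So the first law gives
\begin{equation}
\overline W=\Delta\overline U-\int\ud\nu\,T\big[S(p^\beta_\tau)-S(p^\beta)-\Sigma^\beta\big],
\end{equation}
where $\Delta\overline U=p^*\cdot u_f-\int\ud P^\alpha\,p^\alpha\cdot u_i^\alpha$ does not depend on the protocol. Next we use
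\[
TD(p^\beta_\tau\|g^\beta_v)=T[S(g^\beta_v)-S(p^\beta_\tau)]+(p^\beta_\tau-g^\beta_v)\cdot v .
\]
By Eq.~\eqref{eq:target}, the last term averages to zero. Therefore
\begin{equation}\label{eq:id}
\overline W=W_\infty+\int\ud\nu\,T\,\hS^\beta,\qquad \hS^\beta:=\Sigma^\beta+D(p^\beta_\tau\|g^\beta_v)\geq0,
\end{equation}
where
\begin{equation}\label{eq:Winf}
W_\infty:=\Delta\overline U-\int\ud\nu\,T\big[S(g^\beta_v)-S(p^\beta)\big].
\end{equation}
Note that $\hS^\beta$ is the total EP of the \emph{extended} protocol, in which we set $u_t=v$ and $B_t=0$ for all $t>\tau$.

\medskip\noindent\textbf{Result I.} \emph{For every distribution of apparatuses, $\Wm(\tau)\ge W_\infty$, and $\Wm(\tau)\to W_\infty$ as $\tau\to\infty$.}\medskip

The inequality follows from Eq.~\eqref{eq:id}, and it holds for any kinetics with detailed balance. We now construct a protocol that reaches the bound.

\subsection{The thawing protocol}

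Suppose first that $p^\beta$ is \emph{regular}, by which we mean that it has full support and is twice continuously differentiable on $[\beta_-,\beta_+]$. Define the \emph{fictive energy} $z^\beta=-T\ln p^\beta$, so that $p^\beta=g^\beta_{z^\beta}$. Its variation with temperature is measured by
\begin{equation}\label{eq:J}
d^\beta:=\beta\,\partial_b\,g^\beta_{z^b}\big|_{b=\beta},\qquad
J(\beta):=\|d^\beta\|^2_{p^\beta}=\beta^4\Var_{p^\beta}\!\big(\partial_\beta z^\beta\big).
\end{equation}
If $p^\beta=p$ for all $\beta$, then $J=\Var_p(\ln p)$.

Extend $p^\beta$ regularly to an interval $[b_0,b_1]$ with $0<b_0<\beta_-$ and $b_1>\beta_+$. Define $\Lambda$ by $\Lambda e^{\Lambda}\ln(b_1/b_0)=\tau/2$, so that $\Lambda/L\to1$. For $t\le\tau/2$ set
\begin{equation}\label{eq:thaw}
b=b_0\exp\!\big(te^{-\Lambda}/\Lambda\big),\qquad B_t=\frac{\Lambda}{b},\qquad u_t=-\frac1b\ln\Big(p^b+\frac{h^b}{\Lambda}\Big),
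\end{equation}
where $h^b=[\gamma_E+\ln A(p^b)]\,d^b$ and $\gamma_E$ is Euler's constant. Here $b$ is a front that moves from hot to cold. Colder apparatuses are still frozen and hotter ones follow the energy. The energy stays close to the fictive energy of the apparatus that is thawing. The small shift $h^b$ serves to make the coefficient below optimal.

For $t>\tau/2$ we use a \emph{closing stage}: set $B=0$ and move $u$ linearly to an energy $v'=v+O(1/\tau)$, chosen so that Eq.~\eqref{eq:target} holds exactly (Appendix~\ref{app:est}). In Appendix~\ref{app:thaw} we prove that for this protocol and every $\beta\in[\beta_-,\beta_+]$,
\begin{equation}\label{eq:upper}
L^2\hS^\beta\le C,\qquad \lim_{\tau\to\infty}L^2\hS^\beta=\frac{\pi^2}{4}J(\beta),
\end{equation}
with $C$ independent of $\beta$. This gives Result I for regular $p^\beta$.

For a general $p^\beta$, fix $\epsilon>0$ and pick a regular family $\tilde p^\beta$ with $\int\ud\nu\,TD(p^\beta\|\tilde p^\beta)<\epsilon$. One is obtained by approximating $p^\beta$ in $L^1(\nu)$ by a smooth family and mixing in a little of the uniform distribution. Run the thawing protocol designed for $\tilde p^\beta$, with $v'$ tuned to the true initial distributions. Since heat is linear in the initial distribution $p$, there is a vector $\ell^\beta$ such that~\cite{mismatch}
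\[
\hS^\beta(p)=D(p\|\tilde p^\beta)+p\cdot\ell^\beta\qquad\text{for all }p .
\]
The second law applied to $p\propto\tilde p^\beta e^{-\ell^\beta}$ gives $\tilde p^\beta\cdot e^{-\ell^\beta}\le1$. Hence
\[
\tilde p^\beta\cdot\big(e^{-\ell^\beta}-1+\ell^\beta\big)\le\tilde p^\beta\cdot\ell^\beta=\hS^\beta(\tilde p^\beta)\le C/L^2 .
\]
Each term on the left is nonnegative and $\tilde p^\beta$ is bounded below, so $\ell^\beta\to0$ uniformly in $\beta$. Thus $\limsup\Wm(\tau)\le W_\infty+\epsilon$, which completes the proof.

\subsection{Comparison with QES and the value of information}

In QES the only EP comes from equilibrating after the quench. So Eq.~\eqref{eq:id} gives
\begin{equation}\label{eq:qes}
W_{\rm QES}-W_\infty=\min_u\int\ud\nu\,T\,D(p^\beta\|g^\beta_u).
\end{equation}
The minimizer is the quench energy found in Ref.~\cite{kw}. The right side vanishes if and only if $p^\beta=g_u^\beta$ almost surely for a single $u$, in which case we call $p^\beta$ a \emph{Gibbs family}. In every other case QES is not optimal. This includes every fixed nonuniform initial distribution, as soon as the temperature is uncertain.

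The derivation of Eq.~\eqref{eq:id} still holds if a different protocol is used for each $\beta$. So being told the temperature does not lower the minimal work. An experimenter who is told all of $\alpha$ reaches Eq.~\eqref{eq:Winf} with $S(p^\beta)$ replaced by the conditional mean of $S(p^\alpha)$. The thermodynamic value of knowing the apparatus is therefore
\begin{equation}
\int\ud\nu\,T\,I(X;\alpha\,|\,\beta),
\end{equation}
where $I$ is the mutual information between the initial state and the apparatus at the given value of $\beta$.

\section{Optimal work extraction in finite time}\label{sec:fin}

\subsection{A local bound for all protocols}

A barrier matters only if it is crossed within the time $\tau$, which requires $\beta B\lesssim L$. It therefore cannot cleanly separate temperatures whose relative difference is of order $1/L$. To make this quantitative, fix $\beta_0\in(\beta_-,\beta_+)$ and put
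\begin{equation}\label{eq:local}
\beta_s=\beta_0(1+s/L).
\end{equation}
The rate factor at $\beta_s$ is then proportional to $e^{-\theta s}$, with $\theta=\beta_0B/L$. The relevant range is $0\le\theta\le1$.

Let $\mu$ be a probability measure of compact support on the real line. Let $r\ge0$ be a bounded function such that, on that support,
\begin{equation}\label{eq:w}
w(s,s'):=r(s)\,r(s')\sech\frac{s-s'}{2}\qquad\text{satisfies}\qquad\int w(s,s')\,\ud\mu(s')\le1 .
\end{equation}
Below, double integrals are taken over $\ud\mu(s)\,\ud\mu(s')$. Define
\begin{equation}\label{eq:Phi}
\Phi[\mu,r]:=\frac14\iint(s-s')^2\,w(s,s').
\end{equation}

The kernel $w$ is chosen because of the following inequality. Let $y_s$ be vectors in a space with inner product $(\cdot,\cdot)$, let $k_s=e^{-\theta s}$, and put $\eta_s=r(s)\sqrt{k_s}\,y_s$. Expanding the product and using $k_s+k_{s'}=2\sqrt{k_sk_{s'}}\cosh[\theta(s-s')/2]$ gives
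\begin{equation}\label{eq:key}
\frac12\iint w\;(y_s-y_{s'},\,k_sy_s-k_{s'}y_{s'})\le\int k_s\,(y_s,y_s)\,\ud\mu-\iint\frac{\cosh[\theta(s-s')/2]}{\cosh[(s-s')/2]}\,(\eta_s,\eta_{s'}).
\end{equation}
Equality holds if it holds in Eq.~\eqref{eq:w}. For $0\le\theta\le1$ the last double integral is nonnegative. For $\theta=1$ it is a squared norm. For $\theta<1$ its kernel is positive definite~\cite{bhatia}, since
\[
\int_{-\infty}^\infty e^{i\omega x}\,\frac{\cosh\theta x}{\cosh x}\,\ud x=\frac{2\pi\cos(\pi\theta/2)\cosh(\pi\omega/2)}{\cos\pi\theta+\cosh\pi\omega}>0 .
\]

Near equilibrium, the first term on the right of Eq.~\eqref{eq:key} is the mean EP rate. The left side is the rate of decrease of a quadratic measure of how much the fictive energies differ. So that measure can be reduced only by producing at least as much entropy, whatever the barrier. In Appendix~\ref{app:lower} we prove the full nonlinear statement: for regular $p^\beta$,
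\begin{equation}\label{eq:lb}
\int\hS^{\beta_s}\,\ud\mu(s)\ \ge\ \frac{J(\beta_0)\,\Phi[\mu,r]-o(1)}{L^2},
\end{equation}
where $o(1)\to0$ as $\tau\to\infty$, uniformly over all protocols and all $v$.

\subsection{Temperature with a density}

\noindent\textbf{Result II.} \emph{If $\nu$ has a density and $p^\beta$ is regular, then}
\begin{equation}\label{eq:main}
\lim_{\tau\to\infty}\,(\ln\tau)^2\,\big[\Wm(\tau)-W_\infty\big]=\frac{\pi^2}{4}\int\ud\nu\;T\,J(\beta).
\end{equation}

The upper bound follows from Eqs.~\eqref{eq:id} and \eqref{eq:upper} by dominated convergence.

For the lower bound, let $\mu$ be uniform on the points $s_j=j\Delta$, $j=1,\dots,m$. Let $r^2=m/N$ with $N=\sum_{j\in\mathbb Z}\sech(j\Delta/2)$, so that Eq.~\eqref{eq:w} holds. Write $\rho$ for the density, extended by zero. The measure $T\,\ud\beta=\ud\beta/\beta$ is invariant under dilations. So for any protocol,
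\[
\int\ud\nu\,T\,\hS^\beta=\frac1m\sum_j\int\frac{\ud\beta_0}{\beta_0}\,\rho(\beta_{s_j})\,\hS^{\beta_{s_j}}
\ge\int\frac{\ud\beta_0}{\beta_0}\,\Big[\min_j\rho(\beta_{s_j})\Big]\int\hS^{\beta_s}\,\ud\mu(s).
\]
Dilations act continuously on $L^1$. Hence any sequence $\tau\to\infty$ has a subsequence along which the minimum tends to $\rho(\beta_0)$ almost everywhere. Fatou's lemma and Eq.~\eqref{eq:lb} then give
\[
\liminf_{\tau\to\infty}L^2\,[\Wm(\tau)-W_\infty]\ge\Phi[\mu,r]\int\ud\nu\,TJ .
\]
Finally, letting $m\to\infty$ and then $\Delta\to0$,
\[
\Phi[\mu,r]=\frac{1}{4mN}\sum_{i,j}(s_i-s_j)^2\sech\frac{s_i-s_j}2\ \longrightarrow\ \frac{\int x^2\sech(x/2)\,\ud x}{4\int\sech(x/2)\,\ud x}=\frac{2\pi^3}{8\pi}=\frac{\pi^2}{4}.
\]
This proves Eq.~\eqref{eq:main}, and shows that the thawing protocol is asymptotically optimal.

The coefficient does not involve $M$. If the initial distribution is fixed, it depends on $\nu$ only through the mean temperature, however narrow the density is. We next look at how the width enters at a given duration.

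\subsection{Narrowly distributed temperature}

For each $\mu$ there is a unique positive continuous $r$ on its support for which Eq.~\eqref{eq:w} is an equality (Appendix~\ref{app:narrow}). This is the Sinkhorn scaling~\cite{sinkhorn} of the kernel $\sech[(s-s')/2]$. Write $\Phi(\mu)$ for the corresponding value of Eq.~\eqref{eq:Phi}.

\medskip\noindent\textbf{Result III.} \emph{Let $p^\beta$ be a fixed regular family, and let $\nu$ be the law of $\beta_0(1+s/\ln\tau)$ with $s$ drawn from $\mu$. Then}
\begin{equation}\label{eq:cross}
\lim_{\tau\to\infty}\,(\ln\tau)^2\,\big[\Wm(\tau)-W_\infty\big]=\frac{J(\beta_0)}{\beta_0}\,\Phi(\mu).
\end{equation}

The lower bound is Eq.~\eqref{eq:lb}. In Appendix~\ref{app:narrow} we attain it with a protocol that has $\theta\to1$ and makes the last term of Eq.~\eqref{eq:key} vanish.

Expanding Eq.~\eqref{eq:qes} to second order shows that QES obeys Eq.~\eqref{eq:cross} with $\Phi(\mu)$ replaced by $\frac12\Var_\mu(s)$. If $\bar s$ is the mean of $\mu$, then
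\[
\Phi(\mu)=\tfrac12\Var_\mu(s)-\tfrac12\iint w\,(s-\bar s)(s'-\bar s).
\]
The last integral is positive unless $\mu$ is a point mass, because $\sech$ has a positive Fourier transform. It gives the exact gain over QES on this scale.

\subsection{Finitely many temperatures}

Let $\nu$ give positive probability to each of $\beta_1<\dots<\beta_m$ and to nothing else. Suppose that the $p^{\beta_j}$ have full support and are not a Gibbs family. Call $j$ a \emph{break} if $z^{\beta_{j+1}}-z^{\beta_j}$ is not a constant function, and define
\begin{equation}\label{eq:gamma}
\gamma_j=\frac{\beta_{j+1}-\beta_j}{\beta_{j+1}+\beta_j},\qquad\gamma=\min_{\text{breaks }j}\gamma_j .
\end{equation}

\noindent\textbf{Result IV.} \emph{For all large $\tau$,}
\begin{equation}\label{eq:power}
c\,\tau^{-\gamma}\le\Wm(\tau)-W_\infty\le C\,\tau^{-\gamma}.
\end{equation}

The proof is in Appendix~\ref{app:power}. Since $\gamma<1$, two possible temperatures are already enough to rule out the $1/\tau$ law.

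\subsection{Example: a bit with uncertain temperature}

We return to Eq.~\eqref{eq:bit}, with a fixed initial occupation $p\neq1/2$. For any density of temperatures with mean $\overline T$, and any target, Result II reads
\begin{equation}
\Wm(\tau)-W_\infty\sim\frac{\pi^2}{4}\,\overline T\,p(1-p)\,\frac{\ln^2[(1-p)/p]}{\ln^2\tau}.
\end{equation}
So halving the excess work requires replacing $\tau$ by $\tau^{\sqrt2}$.

For the two temperatures $T=1$ and $T=10$ of the erasure example in Ref.~\cite{kw}, Result IV gives the exponent $\gamma=9/11$.

For two close and equally likely temperatures, take $\mu$ uniform on $\pm a$, so that $a=\gamma\ln\tau$. Then $r^2=2/(1+\sech a)$ and $\Phi(\mu)=\frac12a^2\sech^2(a/2)$. As $\tau\to\infty$ at fixed $a$, Result III gives
\begin{equation}
\frac{\Wm(\tau)-W_\infty}{W_{\rm QES}-W_\infty}\longrightarrow\sech^2\frac a2=\frac{4}{(\tau^{\gamma/2}+\tau^{-\gamma/2})^2}.
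\end{equation}
Thus QES is nearly optimal while $\gamma\ln\tau$ is small. When $\gamma\ln\tau$ is large the ratio behaves as $4\tau^{-\gamma}$, in agreement with Result IV.

\section{Discussion and future work}

The loss that QES incurs from an uncertain temperature can be removed completely, but only slowly. A protocol of duration $\tau$ resolves the temperature to a relative precision of about $1/\ln\tau$, and the excess work is quadratic in this resolution. As a result, QES remains a good protocol when the temperature is known much better than that, and it can be improved when it is not.

Our results rely on control of an activation barrier. The bound $\Wm\geq W_\infty$ holds without it, but we have not found the minimal work when the barrier is fixed. The finite-time laws concern one barrier shared by all transitions. This is no restriction for an Arrhenius bit. In larger systems, separately controlled barriers might allow a faster approach to $W_\infty$. As usual, we count only the work done on the system, and not the cost of operating the controller.

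Two other questions seem natural. One is the finite-time cost of reaching the target at every temperature separately, rather than on average. The other is how much a noisy thermometer or a measurement of the trajectory, with its own cost included, can improve on the logarithmic law.

\appendix

\section{Elementary estimates}\label{app:est}

Below, ``interior'' means lying in a fixed compact subset of the open simplex.

\subsubsection*{EP rate and lag}

For interior $p$ we have
\begin{align}
\sigma(g,p)&\ge c|y|^2&&\text{for every }g,\label{eq:s1}\\
\sigma(g,p)&\le C|y|^2&&\text{for interior }g,\label{eq:s2}\\
\sigma(g,p)&=[1+o(1)]\,\langle y,A(q)y\rangle_q&&\text{as }g,p\to q.\label{eq:s3}
\end{align}
To see this, note that $\langle y,A(g)y\rangle_g$ is Eq.~\eqref{eq:sigma} with $\ln f$ replaced by $f$. For interior $g$ and $p$, the difference quotients of $\ln f$ lie between positive constants, and they tend to $1$ as $y\to0$. This proves Eqs.~\eqref{eq:s2} and \eqref{eq:s3}. It also proves Eq.~\eqref{eq:s1} for $|y|\le\eta$, with $\eta$ a small constant.

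If $|y|>\eta$, then $\max f/\min f\geq1+c$, because $\sum_xg(x)f(x)=1$. So on some edge of the connected graph in (iii), the values of $f$ have a ratio of at least $R=(1+c)^{1/n}$. The two one-way fluxes on that edge have the same ratio, and the larger is at least $\frac12c_0\min p$. Hence $\sigma\ge\frac12c_0(\min p)(1-1/R)\ln R$. Since $|y|\le2$, Eq.~\eqref{eq:s1} follows.

\subsubsection*{Dependence on temperature}

Gibbs distributions obey $\beta\partial_\beta g=G(g)$, where $G(g)=g\,[\ln g+S(g)]$. The function $G$ is bounded on the simplex and smooth inside it. So $|G(g)-G(q)|\le C|g-q|$ for interior $q$ and every $g$. Let $z$ be a fixed energy, let $u$ be arbitrary, and put $a(\beta)=g^\beta_u-g^\beta_z$. Then $|\beta\partial_\beta a|\le C|a|$, and Gronwall's inequality gives
\begin{equation}\label{eq:gibbs}
|a(\beta)-a(\beta')|\le C\,|a(\beta)|\,|\ln(\beta/\beta')|,
\end{equation}
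with $C$ independent of $u$.

\subsubsection*{Tracking}

Let $g_t$ be interior and Lipschitz in time, and let $N=\|y\|_g$. By Eq.~\eqref{eq:master} and $|y|\le2$,
\[
N\dot N=\langle y,\dot g\rangle_g-k\langle y,A(g)y\rangle_g-\frac12\sum_x\frac{y(x)^2\dot g(x)}{g(x)^2}\le-ckN^2+CN|\dot g| .
\]
Bounding the last term by $\frac c2kN^2+C|\dot g|^2/k$ and integrating from $t_1$ to $t_2$, we get
\begin{equation}\label{eq:track}
\sup_t|y|^2+\int k|y|^2\,\ud t\le C\Big(|y(t_1)|^2+\int\frac{|\dot g|^2}{k}\,\ud t\Big).
\end{equation}
When the right side is small, $p$ stays interior. By Eq.~\eqref{eq:s2}, the right side then also bounds the EP.

\subsubsection*{The closing stage}

The function $H(v)=-\int\ud\nu\,T\ln Z(v,\beta)-p^*\cdot v$ has gradient $\int\ud\nu\,g_v^\beta-p^*$. Modulo constants, its Hessian is negative definite, uniformly on bounded sets. Moreover $H(0)\ge-(\ln n)/\beta_-$ and $H(v)\le-(\min p^*)(\max v-\min v)$. So $H$ has a unique maximizer $v=v(p^*)$, which is bounded and locally Lipschitz in $p^*$, uniformly in $\nu$.

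For $q$ near $p^*$, set $B=0$ and move $u$ linearly from its value at $\tau/2$, assumed bounded, to $v(q)$ at time $\tau$. Then $\dot N\le-cN+C/\tau$. So the final lag is at most $C/\tau$, whatever the distribution at $\tau/2$. The mean final distribution $F(q)$ is continuous in $q$ and satisfies $|F(q)-q|\le C/\tau$. Hence $q\mapsto p^*+q-F(q)$ maps the ball of radius $C/\tau$ about $p^*$ into itself. By Brouwer's theorem it has a fixed point $q$, and there $F(q)=p^*$. We take $v'=v(q)$.

For this choice $D(p_\tau^\beta\|g_v^\beta)\le C/\tau^2$. If an apparatus enters the closing stage with a small lag $y^\circ$, then by Eq.~\eqref{eq:track} the rest of its $\hS^\beta$ is at most
\begin{equation}\label{eq:close}
C\big(|y^\circ|^2+1/\tau\big).
\end{equation}

\section{Detailed calculation for the thawing protocol}\label{app:thaw}

We prove Eq.~\eqref{eq:upper}. Fix $\beta$ and write $q=p^\beta$, $d=d^\beta$, $h=h^\beta$ and $A=A(q)$. Use $s=\Lambda\ln(b/\beta)$ as the time variable. It runs from $s_0\le-c\Lambda$ to $s_1\ge c\Lambda$, and $\ud t=e^\Lambda\ud s$. Equation~\eqref{eq:master} becomes
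\[
\frac{\ud p}{\ud s}=\kappa(s)A(g)y,\qquad\kappa(s)=\exp\!\big[\Lambda(1-e^{-s/\Lambda})\big].
\]
We have $\kappa\le e^s$ everywhere, $\kappa\ge e^{cs}$ on $[0,s_1]$, and $\kappa\to e^s$ as $\tau\to\infty$.

The vector $h^b$ is Lipschitz in $b$. This follows from regularity and (ii), because the spectrum of $A(p^b)$ stays in a compact subset of $(0,\infty)$. Therefore $g$ is interior, and
\[
|\ud g/\ud s|\le C/\Lambda,\qquad\Lambda|g-q|\le C(1+|s|),\qquad\Lambda(g-q)\to sd+h .
\]
The limit uses the definition of $d$ and is locally uniform in $s$.

Put $\zeta=\Lambda(p-q)$. It obeys $\zeta'=\kappa A(g)[\Lambda(g-q)-\zeta]$ with $\zeta(s_0)=0$. Gronwall's inequality gives $|\zeta|\le C(1+|s|)e^s$ for $s\le0$. Hence $\Lambda|y|\le C(1+|s|)$ there, $p$ is interior, and the EP produced for $s\le0$ is at most $C/\Lambda^2$. For any fixed $s_*\ge0$, Eq.~\eqref{eq:track} gives
\begin{equation}\label{eq:tail}
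\Lambda^2\sup_{s\ge s_*}|y|^2+\Lambda^2\int_{s_*}^{s_1}\kappa\sigma\,\ud s\le C\big(\Lambda^2|y(s_*)|^2+e^{-cs_*}\big).
\end{equation}
Taking $s_*=0$ and adding Eq.~\eqref{eq:close} proves $L^2\hS^\beta\le C$, uniformly in $\beta$.

By dominated convergence and Gronwall's inequality, $\zeta$ converges locally uniformly to the solution of $\zeta'=e^sA(sd+h-\zeta)$ that vanishes at $-\infty$. So $\Lambda y\to Y=sd+h-\zeta$. Expand in an orthonormal eigenbasis of $A$. The component with eigenvalue $\lambda$ obeys
\[
Y_\lambda'=d_\lambda-\lambda e^sY_\lambda,\qquad Y_\lambda-(s+\ln\lambda+\gamma_E)\,d_\lambda\to0\quad(s\to-\infty).
\]
The solution is $Y_\lambda=d_\lambda\,\varphi(\lambda e^s)$ with $\varphi(x)=e^{-x}\Ei(x)$. Indeed, $\varphi'=1/x-\varphi$, and $\varphi=\ln x+\gamma_E+o(1)$ as $x\to0$.

Since $\varphi(x)\sim1/x$ at infinity, $Y(s_*)\to0$ as $s_*\to\infty$. So if we let $\tau\to\infty$ and then $s_*\to\infty$, Eqs.~\eqref{eq:tail} and \eqref{eq:close} show that the times after $s_*$ contribute nothing to $\Lambda^2\hS^\beta$. For the earlier times we use Eq.~\eqref{eq:s3} and dominated convergence. The result is
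\[
\lim\Lambda^2\hS^\beta=\int_{-\infty}^\infty e^s\langle Y,AY\rangle_q\,\ud s=\sum_\lambda d_\lambda^2\int_0^\infty\varphi(x)^2\,\ud x .
\]
Here $\sum_\lambda d_\lambda^2=J(\beta)$. The Laplace transform of $\varphi$ at $\xi$ is $-\ln\xi/(1+\xi)$. So by Plancherel's theorem,
\[
\int_0^\infty\varphi^2\,\ud x=\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln^2|\omega|+\pi^2/4}{1+\omega^2}\,\ud\omega=\frac1{2\pi}\Big(\frac{\pi^3}4+\frac{\pi^3}4\Big)=\frac{\pi^2}4 .
\]
Since $\Lambda/L\to1$, this proves Eq.~\eqref{eq:upper}.

\section{Proof of the local bound}\label{app:lower}

We prove Eq.~\eqref{eq:lb}. Let $q,z,d,J$ be the values of $p^\beta,z^\beta,d^\beta,J(\beta)$ at $\beta_0$. Put $\Phi=\Phi[\mu,r]$ and $E=\int\hS^{\beta_s}\ud\mu$. We may assume that $J\Phi>0$ and $E\le J\Phi/L^2$, since otherwise there is nothing to prove. We use the extended protocol, so that $E$ is the time integral of the mean EP rate
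\[
\dot E=\int k_s\,\sigma(g_s,p_s)\,\ud\mu .
\]
A subscript $s$ refers to $\beta_s$, with $s$ in the support of $\mu$. Define
\[
\xi_s=p_s-g_z^{\beta_s},\qquad a_s=g_s-g_z^{\beta_s},
\]
so that $y_s=a_s-\xi_s$. Also define
\[
Y^2=\int|y_s|^2\,\ud\mu,\qquad\Xi=\max_s|\xi_s|,\qquad V=\frac14\iint w\,\|\xi_s-\xi_{s'}\|_q^2 .
\]
Initially $\xi_s=g^{\beta_s}_{z^{\beta_s}}-g^{\beta_s}_z=sd/L+o(1/L)$. Hence $\Xi(0)\le C/L$ and $V(0)=[J\Phi+o(1)]/L^2$.

Fix $\delta\in(0,1)$; constants may depend on it. Let $t_*$ be the first time at which $V=\delta V(0)$ or $\Xi=L^{-3/4}$. Everything below refers to times before $t_*$, when all the $p_s$ are interior.

\emph{Step 1: the lag cannot be small.} By Eq.~\eqref{eq:gibbs}, $|a_s-a_{s'}|\le C|a_{s'}|/L$. Averaging over $s'$ gives $|a_s|\le C(Y+\Xi)$. Therefore
\begin{equation}\label{eq:diff}
|y_s|\le C(Y+\Xi),\qquad\big|(\xi_s-\xi_{s'})+(y_s-y_{s'})\big|\le C(Y+\Xi)/L .
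\end{equation}
It follows that $\sqrt V\le CY+C\Xi/L$. Since $\sqrt V\ge c/L$ and $\Xi\le L^{-3/4}$, we get
\begin{equation}\label{eq:Y}
Y\ge c/L .
\end{equation}

\emph{Step 2: the distributions barely move.} Call a time \emph{frozen} if $\beta_0B>L+3\ln L$, and \emph{active} otherwise. Frozen times lie in $[0,\tau]$ and have $k_s\le C/(\tau L^3)$. So they contribute $O(L^{-3})$ to $\int|\dot p_s|\,\ud t$.

At active times $k_s=ke^{-\theta s}$, with $k=e^{-\beta_0B}$ and $0\le\theta\le1+o(1)$. All the $k_s$ are then comparable to $k$, and Eq.~\eqref{eq:s1} gives $\dot E\ge ckY^2$. Together with Eq.~\eqref{eq:Y} and $E\le C/L^2$, this yields
\[
\int_{\rm active}k\,\ud t\le C,\qquad\int_{\rm active}kY\,\ud t\le C/L .
\]
Since $k=1$ after $\tau$, the first bound shows that $t_*$ is finite. At active times we also have $|\dot\xi_s|\le Ck(Y+\Xi)$. So Gronwall's inequality gives $\Xi\le C/L$ up to $t_*$.

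For large $L$, then, the threshold on $\Xi$ is not reached, and $V(t_*)=\delta V(0)$. Moreover $\Xi\le CY$, so we may replace $Y+\Xi$ by $Y$ in Eq.~\eqref{eq:diff}.

\emph{Step 3: reducing $V$ costs EP.} By Eq.~\eqref{eq:master},
\[
-\dot V=-\frac12\iint w\,\big\langle\xi_s-\xi_{s'},\;k_sA(g_s)y_s-k_{s'}A(g_{s'})y_{s'}\big\rangle_q .
\]
Consider an active time. If $Y\ge L^{-1/2}$, then $|\dot V|\le C\Xi\,kY\le CL^{-1/2}kY^2=o(\dot E)$.

If $Y<L^{-1/2}$, then all the $g_s$ and $p_s$ are within $O(L^{-1/2})$ of $q$. We replace $\xi_s-\xi_{s'}$ by $y_{s'}-y_s$, using Eq.~\eqref{eq:diff}. We also replace $A(g_s)$ by $A(q)$, and $\theta$ by $\min(\theta,1)$. Each replacement changes $\dot V$ by $o(kY^2)=o(\dot E)$. Now apply Eq.~\eqref{eq:key} with the inner product $(y,y')=\langle y,A(q)y'\rangle_q$, followed by Eq.~\eqref{eq:s3}.

In both cases we obtain
\[
-\dot V\le[1+o(1)]\,\dot E,
\]
with $o(1)$ independent of the time and of the protocol. The frozen times change $V$ by at most $C L^{-3}\max\Xi=O(L^{-4})$. Integrating up to $t_*$ gives
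\[
(1-\delta)V(0)\le[1+o(1)]\,E+O(L^{-4}).
\]
Since $\delta$ is arbitrary, Eq.~\eqref{eq:lb} follows.

\section{Proof that the local bound is attained}\label{app:narrow}

Let $\mathcal S$ be the integral operator with kernel $\sech[(s-s')/2]$ on the support of $\mu$. Its kernel lies between positive constants. By Birkhoff's theorem~\cite{birkhoff}, $\mathcal S$ is then a strict contraction of the positive continuous functions in Hilbert's projective metric. Taking reciprocals is an isometry of that metric. So $r\mapsto1/(\mathcal Sr)$ has a unique fixed ray, and exactly one $r$ on that ray satisfies $r\,\mathcal Sr=1$.

First consider the scalar linear system
\[
\dot\zeta_s=e^{-s}\psi_s,\qquad\psi_s=\varepsilon(t)-\zeta_s,\qquad\zeta_s(0)=s,
\]
in which $\varepsilon(t)$ is determined by $\int r(s)e^{-s/2}\psi_s\,\ud\mu=0$. The system is deterministic, so $\varepsilon(t)$ can be computed in advance. Let $V=\frac14\iint w\,(\zeta_s-\zeta_{s'})^2$. Equation~\eqref{eq:key} with $\theta=1$ is an equality here, and its last term vanishes. So
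\[
-\dot V=\int e^{-s}\psi_s^2\,\ud\mu .
\]
The functions $w$ and $re^{-s/2}$ lie between positive constants, and $\psi$ has zero weighted mean. Hence $V$ is comparable to $\int\psi_s^2\,\ud\mu$, and both decay exponentially. In particular,
\[
\int_0^\infty\!\ud t\int e^{-s}\psi_s^2\,\ud\mu=V(0)=\Phi(\mu).
\]

We now build the protocol, in the notation of Appendix~\ref{app:lower} and with $A=A(q)$. Fix $t_m>0$. For $t\le\tau/2$ put $t'=2t_mt/\tau$, and choose $B$ and $u_t$ so that
\[
\beta_0B=L-\ln(2t_m),\qquad g^{\beta_0}_{u_t}=q+L^{-1}\varepsilon(t'A)\,d .
\]
Here $\varepsilon(t'A)$ multiplies each eigenvector of $A$ with eigenvalue $\lambda$ by $\varepsilon(\lambda t')$. Finish with the closing stage.

Then $k_s\,\ud t=[1+o(1)]\,e^{-s}\,\ud t'$. By Eq.~\eqref{eq:gibbs}, $La_s=\varepsilon(t'A)d+O(1/L)$. Also $L\xi_s(0)\to sd$. Gronwall's inequality on $0\le t'\le t_m$ now gives $Ly_s\to\psi_s(t'A)\,d$, uniformly in $s$ and $t'$. By Eqs.~\eqref{eq:s3} and \eqref{eq:close},
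\[
\limsup_{\tau\to\infty}L^2E\le\sum_\lambda d_\lambda^2\Big[\int_0^{\lambda t_m}\!\ud t\int e^{-s}\psi_s(t)^2\,\ud\mu+C\int\psi_s(\lambda t_m)^2\,\ud\mu\Big],
\]
with $C$ independent of $t_m$. As $t_m\to\infty$ the right side tends to $J\Phi(\mu)$. Since $1/\beta_s\to1/\beta_0$, Eq.~\eqref{eq:id} gives the upper bound in Result III.

\section{Proof of the power law}\label{app:power}

\subsubsection*{Upper bound}

Divide $[0,\tau/2]$ equally among the breaks, in increasing order. During the stage for break $j$, set $B=2L/(\beta_j+\beta_{j+1})$ and move $u$ linearly from $z^{\beta_j}$ to $z^{\beta_{j+1}}$. In this stage the rate factor $k_i$ at $\beta_i$ obeys
\[
\tau k_i\ge\tau^{\gamma}\quad(i\le j),\qquad\tau k_i\le\tau^{-\gamma}\quad(i>j).
\]
During the stages with $j<i$, apparatus $i$ therefore moves by $O(\tau^{-\gamma})$, and by Eq.~\eqref{eq:s2} its EP is $O(\tau^{-\gamma})$. After those stages $u=z^{\beta_i}$ up to a constant, so its lag is $O(\tau^{-\gamma})$. In the remaining stages $|\dot g|\le C/\tau$, so $\int|\dot g|^2/k_i\,\ud t\le C\tau^{-\gamma}$. Equations~\eqref{eq:track} and \eqref{eq:close} then give $\hS^{\beta_i}\le C\tau^{-\gamma}$.

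\subsubsection*{Lower bound}

Let $\beta<\beta'$ be the two temperatures at a break with $\gamma_j=\gamma$. Use primes for quantities at $\beta'$. Consider any extended protocol, and put $E=\hS^\beta+\hS^{\beta'}$.

The distribution $g'$ is a continuous function of $g$, obtained by raising it to the power $\beta'/\beta$ and normalizing. Because we are at a break, this function does not send $p^\beta$ to $p^{\beta'}$. So there is an $\eta>0$ with the following property. As long as $p$ and $p'$ are within $\eta$ of their initial values, they are interior and $\max(|y|,|y'|)\ge\eta$ for every $u$. Both lags tend to zero as $t\to\infty$. Hence one of $p,p'$ has moved by $\eta$ at some first time $t_*$.

All integrals below run over $[0,t_*]$. By Eq.~\eqref{eq:s1} and $k\ge k'$,
\[
E\ge c\int\big(k|y|^2+k'|y'|^2\big)\,\ud t\ge c\eta^2\int k'\,\ud t .
\]
Next, $k'=k^{\beta'/\beta}$ and $(1-\gamma)\beta'/\beta=1+\gamma$. So at each time either $k\le\tau^{\gamma-1}$ or $k\le\tau^{2\gamma}k'$. The second alternative holds for all $t>\tau$, when $k=k'=1$. Therefore
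\[
\int(k+k')\,\ud t\le\tau^\gamma+C\tau^{2\gamma}E .
\]
By Eq.~\eqref{eq:master} and the Cauchy--Schwarz inequality,
\[
\eta^2\le C\Big[\int\big(k|y|+k'|y'|\big)\,\ud t\Big]^2\le C\big(\tau^\gamma E+\tau^{2\gamma}E^2\big).
\]
This forces $\tau^\gamma E\ge c$. Both temperatures have positive probability, so Eq.~\eqref{eq:id} gives the lower bound in Eq.~\eqref{eq:power}.

\end{document}
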